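\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Sing}{Sing}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cZ{{\mathcal Z}}
\def\m{{\mathfrak m}}

\title[The error term for smooth plane curves]
{The exact rate of convergence for point counts of smooth plane curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Bucur, David, Feigon and Lal\'in \cite{bdfl} showed that the number of points of a random smooth plane curve of degree $d$ over $\F_q$ tends to a binomial law as $d$ grows. In this note we determine how fast this happens, and for which pairs $(q,d)$. Our tool is a refinement of Poonen's sieve \cite{p} which produces an asymptotic expansion to every order, uniformly in $q$.

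We write $S_d$ for the space of forms of degree $d$ in $\F_q[x_0,x_1,x_2]$, and $S_d^{\rm ns}$ for the set of $F\in S_d$ whose zero scheme $C_F$ is a smooth curve. Put
\[N=q^2+q+1,\qquad \theta=(q+1)/N,\]
and let $X_1,\dots,X_N$ be independent Bernoulli variables of mean $\theta$.

\begin{theorem}\label{thm1}
Let $\varepsilon>0$. For every $q$, every $d\ge 2q-1$ and every $0\le t\le N$,
\[
\frac{\#\{F\in S_d^{\rm ns};\ \#C_F(\F_q)=t\}}{\#S_d^{\rm ns}}
=\Prob(X_1+\dots+X_N=t)\left(1+O_\varepsilon\!\left(q^{-(\frac32-\varepsilon)(d-q)}\right)\right),
\]
where the implied constant depends only on $\varepsilon$. Both the exponent and the range are best possible. Namely, let $\mathcal E(q,d)$ be the maximum over $t$ of the absolute value of the relative error. Then
\[\mathcal E(q,d)=q^{-(\frac32+o(1))(d-q)}\]
as $d\to\infty$, uniformly for $2q-1\le d$, whereas $\mathcal E(q,d)\ge1$ for all $d\le 2q-2$.
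\end{theorem}

Here is the informal reason for the exponent. Singularities at $k$ points of a line stop being independent conditions when $k$ reaches $d/2$, and such a configuration has probability about $q^{-3d/2}$. In the inclusion--exclusion these configurations are counted with signs, by the coefficients of the inverse zeta function of the line. Once the $q+1$ rational points are set aside, this function is $(1-qx)/(1-x)^q$, whose $k$-th coefficient has order $k^{q-1}$. For fixed $q$ the error is indeed of this shape.

\begin{theorem}\label{thm2}
Fix $q$, and let $K_t$ be the coefficient of $u^t$ in $(1-u)^{q+1}(1-\theta+\theta u)^{q^2}$. Then
\[
\frac{\#\{F\in S_d^{\rm ns};\ \#C_F(\F_q)=t\}}{\#S_d^{\rm ns}}
=\Prob(X_1+\dots+X_N=t)+\bigl(\gamma_dK_t+O_q(d^{-1})\bigr)\frac{d^{q-1}}{q^{3d/2}},
\]
where
\[
\gamma_d=\frac{q^4}{2^q(q+1)(q-1)!}\left(\frac{(1-\sqrt q)^q}{q^{3/2}-1}-(-1)^d\frac{(1+\sqrt q)^q}{q^{3/2}+1}\right)\neq0 .
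\]
\end{theorem}

\begin{remark}
The relative error in \cite[Theorem 1.1]{bdfl} is at best $O(q^td^{-1/3})$, and the range given there for letting $q$ grow is $d>q^{3N+\varepsilon}$. Proposition \ref{sets} below gives our estimate, with a secondary term uniform in $q$, for each possible set $C_F(\F_q)$ separately. When $d\le 2q-2$ the model fails at $t=N-1$. We make no claim in that range about individual values of $t$ near the mean.
\end{remark}

If no condition is imposed at the rational points, the contribution of the lines cancels exactly. The error in Poonen's theorem for the plane then comes from smooth cubics; it is given explicitly in \eqref{cubicsum} and \eqref{cubic}.

\begin{theorem}\label{thm3}
Let $\mathcal R(q,d)=\#S_d^{\rm ns}/\#S_d-\zeta_{\P^2}(3)^{-1}$. For every $\varepsilon>0$ there is a $d_0$ such that $|\mathcal R(q,d)|\le q^{-(\frac{15}4-\varepsilon)d}$ for all $d\ge d_0$ and all $q$. For fixed $q$,
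\[0<\limsup_{d\to\infty}\frac{|\mathcal R(q,d)|}{d^{\nu}q^{-15d/4}}<\infty,\]
where $\nu=1$ if $q$ is a square and $\nu=0$ otherwise.
\end{theorem}

\begin{corollary}\label{clt}
Let $q$ and $d$ tend to infinity, with no relation between them. Then the distribution of $(\#C_F(\F_q)-q-1)/\sqrt{q+1}$ over $S_d^{\rm ns}$ tends to the standard Gaussian.
\end{corollary}

\subsection*{Some related work}
Poonen \cite{p} proved that $\mathcal R(q,d)\to0$ as $d\to\infty$. His argument was made quantitative in \cite{bdfl}, and for complete intersections by Bucur and Kedlaya \cite{bk}; in both cases the error decays like a power of the degree. Without the smoothness condition, Lercier, Ritzenthaler, Rovetta, Sijsling and Smith \cite{lrrss} observed, using a construction of Homma and Kim, that the point count is exactly binomial for $d\ge2q-1$. Corollary \ref{clt} was proved in \cite{bdfl} for $d>q^{1+\varepsilon}$. Asgarli, Ghioca and Yip \cite[Remark 2.4]{agy} weakened this to $d/p\to\infty$, where $p$ is the characteristic.

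The work closest to ours takes place in the Grothendieck ring of varieties. There Vakil and Wood \cite{vw} proved an analogue of Poonen's theorem by inclusion--exclusion over finite sets of singular points. Banerjee \cite{ba} studied the error in their theorem for hypersurfaces in projective space. He used the fact that dependent sets of points lie on curves of low degree, and expressed the leading error through plane cubics. We owe both ideas to his paper. As he explains, his dimension estimates do not imply point counts, and he asks for an analogue over $\F_q$. Theorem \ref{thm3} and \eqref{cubicsum} provide one for the plane. The division of points by degree and the use of $p$-th powers in Lemma \ref{high} are Poonen's, and truncating the inclusion--exclusion goes back to Brun.

\section{The sieve}\label{sieve}

Let $R\subset\P^2(\F_q)$, and let $0\le\sigma\le q+1$ be such that the twisted ideal sheaf $\cI_R(\sigma)$ is generated by its global sections. We put $n=d-\sigma$ and assume that
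\[d\le 2n+3.\]
These hypotheses are preserved by extension of the base field. We will apply the results to $(R,\sigma)=(\emptyset,0)$ and $(\P^2(\F_q),q+1)$.

Write $V_j=H^0(\cI_R(j))$. Throughout this section $F$ is uniformly distributed in a coset $\Lambda$ of $V_d$ in $S_d$. Thus $F$ has prescribed values on $R$, and we call $A\subset R$ the set where they are zero. Let $\Sing F$ be the set of closed points $P$ with $F\in\m_P^2$.

By a \emph{curve} $B,C,H$ we mean a squarefree form over $\F_q$ up to scalars, possibly the constant $1$, or its zero scheme. The letter $D$ denotes a curve irreducible over $\F_q$. The letter $Z$ denotes a finite set of closed points disjoint from $R\setminus A$. We write $|\cdot|$ for the degree of a form or of a finite scheme, and $\mu$ for the M\"obius function, so that $\mu(Z)=(-1)^{\#Z}$. Set
\[\lambda(Z)=q^{-|Z\setminus A|},\qquad g(Z)=\lambda(Z)q^{-2|Z|}.\]
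So $g(P)=q^{-2}$ for $P\in A$ and $g(P)=q^{-3|P|}$ for $P\notin R$. We put $g(P)=0$ for $P\in R\setminus A$. Finally, for a curve $C$, define
\[
\pi(C)=\frac{\Prob(C\cap\Sing F=\emptyset)}{\prod_{P\in C}(1-g(P))},\qquad
\kappa(C)=\sum_{C'\mid C}\mu(C/C')\pi(C').
\]
In particular $\kappa(1)=1$ and $\kappa(D)=\pi(D)-1$. Our goal is the following expansion.

\begin{proposition}\label{expansion}
Fix an integer $\ell\ge1$. As $n\to\infty$, uniformly in $q,R,\sigma$ and $\Lambda$,
\[
\Prob(F\in S_d^{\rm ns})=\prod_P(1-g(P))\Bigl(\sum_{|C|<\ell}\kappa(C)+O\bigl(q^{-\ell n+o(n)}\bigr)\Bigr).
\]
\end{proposition}

From now on $n$ is sufficiently large, and all estimates have the uniformity just stated. The product over $P$ is bounded below by a positive absolute constant. For fixed $c\geq 1$ we have $n^c=q^{o(n)}$ and $c^\sigma=q^{o(n)}$. For the latter, use $\sigma\le q+1$ if $q\le\sqrt n$, and $\sigma\le n+3$ otherwise.

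A general $\varphi\in V_\sigma\otimes\overline\F_q$ is prime to any given form, is nonzero at finitely many given points outside $R$, and has nonzero differential at the points of $R$. By B\'ezout's theorem, $|R|\le\sigma^2$ and $|R\cap C|\le\sigma|C|$. We will also use the inequality
\begin{equation}\label{dim}
\dim S_j-\dim S_{j-e}\ge\min(e,j+1)\,(j+2)/2 .
\end{equation}

\subsection{Points of low degree}

For a finite subscheme $Y\subset\P^2$, let $\omega_j(Y)$ be the dimension of the cokernel of $S_j\to H^0(\cO_Y(j))$. It does not increase when $Y$ is replaced by a subscheme. For a form $G$, let $Y:G$ be the residual scheme, with ideal $(\cI_Y:G)$. Write $x_+=\max(x,0)$.

\begin{lemma}\label{rank}
\textup{(a)} If $j\ge|G|$, then $\omega_j(Y)\le\omega_j(Y\cap G)+\omega_{j-|G|}(Y:G)$.

\textup{(b)} If $Y\subset C$ and $j\ge|C|$, then
$\omega_j(Y)\le\sum_{D\mid C}\bigl(|Y\cap D|-|D|(j-|C|)\bigr)_+$.
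\end{lemma}

\begin{proof}
Multiplication by $G$ gives the classical exact sequence
\[0\to\cO_{Y:G}(j-|G|)\to\cO_Y(j)\to\cO_{Y\cap G}(j)\to0,\]
and (a) follows from the snake lemma. By (a) and induction, it suffices to prove (b) when $C=D$ is irreducible, say of degree $e$ and arithmetic genus $p_a=(e-1)(e-2)/2$. Let $\mathcal F$ be the ideal sheaf of $Y$ in $D$, twisted by $j$. Since $S_j$ surjects onto $H^0(\cO_D(j))$, we have $\omega_j(Y)\le h^1(\mathcal F)$. If $h^1(\mathcal F)\ne0$, duality gives a nonzero map $\mathcal F\to\cO_D(e-3)$, which is injective because $D$ is integral. Hence $h^0(\mathcal F)\le p_a$, and
\[h^1(\mathcal F)\le p_a-(ej-|Y|+1-p_a)\le|Y|-e(j-e).\qedhere\]
\end{proof}

Let $Z^\sharp$ be the scheme defined by $\m_P^2$ at the points of $Z\setminus A$ and by $\m_P$ at the points of $Z\cap A$.

\begin{lemma}\label{indep}
Suppose that $Z\cap C=\emptyset$ and $\omega_{n-2|C|}(Z^\sharp)=0$. Then the event $Z\subset\Sing F$ has probability $g(Z)$ and is independent of the class of $F$ modulo $C^2$.
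\end{lemma}

\begin{proof}
The event says that the image of $F$ vanishes in
\[H^0(\cI_R\otimes\cO_{Z^\sharp})=\prod_{P\in Z\setminus A}\cO_P/\m_P^2\times\prod_{P\in Z\cap A}\m_P/\m_P^2,\]
a group of order $1/g(Z)$. By the hypothesis and global generation, $V_\sigma S_{n-2|C|}$ maps onto this group. So does the subspace $C^2V_\sigma S_{n-2|C|}$ of $V_d$. Adding to $F$ a random element of this subspace changes neither its distribution nor its class modulo $C^2$.
\end{proof}

The next lemma is a crude form of the principle that dependent points lie on a curve of low degree; see \cite{ep} for sharp statements.

\begin{lemma}\label{structure}
If $|Z|\le n^2/200$, there is a curve $C$ with $|C|\le16|Z|/n$ such that $\omega_j((Z\setminus C)^\sharp)=0$ for all $j\ge n/2$.
\end{lemma}

\begin{proof}
Let $s=\lfloor n/8\rfloor$, so that $\dim S_s>|Z|$. Let $G$ be the greatest common divisor of the forms of degree $s$ vanishing on $Z$, and let $C$ be its radical. By \eqref{dim},
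$|Z|\ge\dim S_s-\dim S_{s-|G|}\ge|G|n/16$.
If $Z\setminus C$ is not empty, it lies over $\overline\F_q$ on two coprime forms $a,b$ of degree at most $s$. Then $(Z\setminus C)^\sharp$ is contained in the complete intersection $a^2=b^2=0$, for which $\omega_j=0$ when $j\ge4s-2$ by the Koszul resolution.
\end{proof}

Put $w_D(Z)=2|(Z\setminus A)\cap D|+|Z\cap A\cap D|$. This equals $|Z^\sharp\cap D|$ if $Z$ avoids the singular points of $D$, and in general $|Z^\sharp\cap D|\le w_D(Z)+|D|^2$. We say that $D$ is \emph{heavy} for $Z$ if
\[w_D(Z)>|D|(n-\sqrt n),\]
and we denote by $H(Z)$ the product of the heavy curves.

\begin{lemma}\label{light}
Fix $c\geq1$, and let $|Z|\le cn$ with $n$ large in terms of $c$. Then $|H(Z)|\le4c$. If $H(Z)=1$, the conclusion of Lemma \ref{indep} holds for every curve $C$ of degree at most $c$ disjoint from $Z$.
\end{lemma}

\begin{proof}
As $w_D(Z)\le2cn$, each heavy curve has degree at most $4c$. If the first claim failed, some product of heavy curves would have degree $h$ with $4c<h\le8c$. Summing $w_D(Z)$ over its components and using B\'ezout's theorem, we would get $h(n-\sqrt n)\le2cn+h^2$, which is false for large $n$.

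For the second claim, let $C'$ be the curve given by Lemma \ref{structure} and let $j=n-2|C|$. Two applications of Lemma \ref{rank}(a) give
\[\omega_j(Z^\sharp)\le\omega_j(Z^\sharp\cap C')+\omega_{j-|C'|}(Z^\sharp\cap C')+\omega_{j-2|C'|}((Z\setminus C')^\sharp).\]
The last term vanishes by the choice of $C'$. The other two vanish by Lemma \ref{rank}(b), since $|C'|\le16c$ and no component of $C'$ is heavy.
\end{proof}

\subsection{Points of medium degree}

For coprime curves $C$ and $B$, set
\[\rho_{C,B}(Z)=\Prob\bigl(Z\cap CB\subset\Sing F,\ (F,C)=1,\ B\mid F\bigr)\;g(Z\setminus CB),\]
and write $\rho_C=\rho_{C,1}$.

\begin{lemma}\label{majorant}
Suppose that $m=|CB|\le n/4$, that $Z\subset CB$, and that no component of $B$ is heavy for $Z$. Then $\rho_{C,B}(Z)=0$ unless $|Z\cap D|\le(n+2)|D|$ for all $D\mid CB$, and
\[\rho_{C,B}(Z)\le q^{O(m^2)}\lambda(Z)\,q^{-n|B|}\prod_{D\mid C}q^{-\min(w_D(Z),\,n|D|)}.\]
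\end{lemma}

\begin{proof}
If $D\nmid F$ and $Z\subset \Sing F$, then $2|Z\cap D|\le d|D|$ by B\'ezout's theorem. This gives the first claim for $D\mid C$, and for $D\mid B$ it holds by hypothesis.

For the second claim we may discard from $Z$ the singular points of $CB$. This does not decrease the left side, and changes the right side by $q^{O(m^2)}$. It now suffices to bound from below the rank on $V_d$ of the linear conditions $B\mid F$ and $Z\subset\Sing F$. We may work over $\overline\F_q$ and restrict to $F=\varphi G$, with $\varphi$ general as above and $G\in S_n$. The conditions become $B\mid G$ and $G|_{Z^\sharp}=0$. We impose them in three steps.

First, $B\mid G$ has rank $n|B|+O(m^2)$. Second, on $BS_{n-|B|}$, vanishing on $Z^\sharp\cap C$ has rank at least $\sum_{D\mid C}\min(w_D(Z),(n-m)|D|)$, by Lemma \ref{rank}(b). Third, the forms $G=CBG'$ with $G'\in S_{n-m}$ satisfy all the previous conditions, and vanish on $Z^\sharp$ exactly when $G'$ vanishes on $Z\setminus A$. By Lemma \ref{rank}(b) and the first claim, this has rank at least $|Z\setminus A|-m(2m+2)$. Adding the three ranks proves the lemma.
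\end{proof}

The plane has at most $2q^{2e}$ closed points of degree $e$, and a curve $C$ has at most $2|C|q^e/e$. Bounding sums by Euler products, we obtain
\begin{align}
\sum_Zg(Z)q^{3|Z|/4}&\le\exp\Bigl(\sigma^2q^{-5/4}+2\sum_{e\ge1}q^{-e/4}\Bigr)=q^{o(n)},\label{sumg}\\
\sum_{Z\subset C,\ |Z|\le n^2}\lambda(Z)&\le2^{\sigma|C|}\exp\Bigl(2|C|\sum_{e\le n^2}\frac1e\Bigr)=q^{|C|\,o(n)}.\label{suml}
\end{align}
For $Z\subset C$ and $|C|\le m\le n/4$, Lemma \ref{majorant} shows that $\rho_C(Z)\le q^{O(m^2)}\lambda(Z)q^{-|Z|}$, and that $\rho_C(Z)=0$ if $|Z|>n^2$. Splitting an arbitrary $Z$ into $Z\cap C$ and $Z\setminus C$, we deduce that
\begin{equation}\label{tail}
\sum_{|Z|\ge k}\rho_C(Z)\le q^{-3k/4+O(m^2)+(m+1)o(n)}.
\end{equation}

Call $F$ \emph{good} if it is squarefree and has no nonconstant factor of degree at most $n/3$ over $\overline\F_q$. This is a Zariski open condition, satisfied by all of $S_d^{\rm ns}$.

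\begin{lemma}\label{medium}
There is an absolute constant $\delta>0$ such that, for $n\le k\le2\delta n^2$,
\[\sum_{|Z|=k}\Prob(F\text{ is good},\ Z\subset\Sing F)\le q^{-k/2}.\]
\end{lemma}

\begin{proof}
By Lemmas \ref{structure} and \ref{indep}, each term is at most $\rho_C(Z)$ for some curve $C$ of degree at most $m=16k/n$. There are $q^{O(m^2)}$ such curves. Now apply \eqref{tail}, noting that $m^2\le512\delta k$ and $(m+1)o(n)=o(k)$.
\end{proof}

\subsection{Points of high degree}

\begin{lemma}\label{high}
There is an absolute constant $c>0$ such that the probability that $F$ is good and has a singular closed point of degree greater than $\delta n^2$ is at most $q^{-cn^2}$.
\end{lemma}

\begin{proof}
We argue differently according as $q\ge q_0$ or $q<q_0$, where $q_0$ is a large absolute constant.

\emph{Case 1: $q\ge q_0$.} Let $k=\lceil\delta n^2\rceil$ and regard $\Lambda$ as an affine space. Let $\mathcal X\subset\Lambda\times(\P^2)^k$ be the variety of tuples $(F,P_1,\dots,P_k)$ with $F$ good and the $P_i$ distinct singular points of $F$. Let $\Sigma$ be the closure of its image in $\Lambda$. The forms we must count lie in $\Sigma(\F_q)$. Lemma \ref{medium}, applied over $\F_{q^r}$, gives $\#\mathcal X(\F_{q^r})\le k!\,q^{r(\dim\Lambda-k/2)}$ for all $r$. By the Lang--Weil estimates, $\dim\Sigma\le\dim\mathcal X\le\dim\Lambda-k/2$.

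Next we bound $\deg\Sigma$, the sum of the degrees of its geometric components. Let $\overline\Lambda$ be the projective closure of $\Lambda$, and let $h_0,h_1,\dots,h_k$ be the hyperplane classes on $\overline\Lambda\times(\P^2)^k$. Then $\mathcal X$ is open in the zero set of $4k$ equations. For each $i$, four of them say that $F$ and its partial derivatives vanish at $P_i$, and they have class $h_0+dh_i$ or $h_0+(d-1)h_i$. Impose the equations one at a time. Each irreducible variety obtained so far either satisfies the next equation or is cut properly by it, and classes of subvarieties have nonnegative coefficients in the monomials in the $h_i$. Hence the sum of the classes of the components of $\overline{\mathcal X}$ is bounded, coefficient by coefficient, by
\[\prod_{i=1}^k(1+h_0+dh_i)^4 .\]
The coefficients of the monomials $h_0^jh_1^2\cdots h_k^2$, $j\geq 0$, in this product add up to at most $(24d^2)^k$. This bounds the total degree of the push-forward of $\overline{\mathcal X}$ to $\overline\Lambda$. The nonempty fibres of $\mathcal X\to\Lambda$ are finite and have at least $k!$ points, so $\deg\Sigma\le(24d^2)^k/k!\le c_1^k$ with $c_1$ absolute. By the standard bound $\#\Sigma(\F_q)\le q^{\dim\Sigma}\deg\Sigma$ for affine varieties, our probability is at most $c_1^kq^{-k/2}$. This is at most $q^{-k/4}$ if we take $q_0=c_1^4$.

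\emph{Case 2: $q<q_0$.} Now $\#S_d/\#\Lambda$ is bounded, so we may take $F$ uniform in $S_d$. Let $s=\lfloor n\min(\delta/3,1/(3q_0))\rfloor$. Call a closed point or an irreducible curve \emph{large} if no nonzero form of degree at most $s$ vanishes on it. A singular point of a good $F$ of degree greater than $\delta n^2\ge sd$ is large, by B\'ezout's theorem. In particular it lies in the chart $x_0=1$. As in \cite[Lemma 2.6]{p}, we generate $f=F(1,x,y)$ as
\[f=f_0+xf_1^p+yf_2^p+f_3^p,\]
choosing in turn, uniformly and independently, $f_0$ of degree at most $d$ and $f_1,f_2,f_3$ of degree at most $s$. Then $\partial_xf=\partial_xf_0+f_1^p$ and $\partial_yf=\partial_yf_0+f_2^p$.

Distinct polynomials of degree at most $s$ have distinct $p$-th powers on a large point or curve. Therefore, with $u=q^{-\dim S_s}$, the derivative $\partial_xf$ is zero with probability at most $u$. If it is not, $\partial_yf$ vanishes on a large component of $\partial_xf=0$ with probability at most $du$. If neither happens, the large points of $\partial_xf=\partial_yf=0$ are isolated, because a curve through a large point is large. There are then at most $d^2$ of them, and $f$ vanishes at one of them with probability at most $d^2u$. Since $\dim S_s\gg n^2$, the lemma follows.
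\end{proof}

\begin{lemma}\label{bad}
Fix $M\ge1$. The probability that $F$ is not good, but has no nonconstant factor of degree at most $M$ over $\F_q$, is $O(q^{-Mn/13})$.
\end{lemma}

\begin{proof}
Suppose first that $F$ has an absolutely irreducible factor of degree $u\le n/3$. The product $G$ of its conjugates divides $F$ and has degree $e$ with $M<e\le d$. Given $u$ and $e$, there are at most $q^{(e/u)\dim S_u}\le q^{e(n/6+3)}$ choices for $G$. Restricting to $\varphi S_n$ with $\varphi$ prime to $G$, we see from \eqref{dim} that the condition $G\mid F$ has rank at least $en/4$. So this case has probability at most $\sum_{e>M}e\,q^{e(3-n/12)}=O(q^{-Mn/13})$.

Otherwise $F=G^2G'$ over $\F_q$, with $n/3<|G|\le d/2$. Since $n/3\ge(d-3)/6$, the number of such pairs $(G,G')$ is at most $q^{17d^2/72+O(d)}$. This is negligible, as $\#\Lambda\ge q^{d^2/2-\sigma^2}\ge q^{d^2/4-O(d)}$.
\end{proof}

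\subsection{Proof of Proposition \ref{expansion}}

We use the following inequality twice. Let $\mathcal S$ be a finite set whose elements have positive degrees, the least of which is $e$, and let $K\ge0$. Then
\begin{equation}\label{brun}
\Bigl|\mathbf 1_{\mathcal S=\emptyset}-\sum_{Y\subset\mathcal S,\ |Y|\le K}\mu(Y)\Bigr|\le\#\{Y\subset\mathcal S;\ K<|Y|\le K+e\}.
\end{equation}
Indeed, both sides vanish if $\mathcal S$ is empty. Otherwise fix an element of degree $e$, and pair off the subsets which differ only in that element.

Take $K=2\ell n$ and $M=70\ell$, and write $\approx$ for equality up to $O(q^{-\ell n+o(n)})$. Apply \eqref{brun} to $\mathcal S=\Sing F$ for good $F$. When $e\le\delta n^2$ the error is controlled by Lemma \ref{medium}. When $e>\delta n^2$ the left side equals $1$, and we use Lemma \ref{high}. Thus
\[\Prob(F\in S_d^{\rm ns})\approx\sum_{|Z|\le K}\mu(Z)\Prob(F\text{ is good},\ Z\subset\Sing F).\]
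The sum has $O(q^{2K})$ terms, so Lemma \ref{bad} gives
\begin{equation}\label{step1}
\Prob(F\in S_d^{\rm ns})\approx\sum_{|Z|\le K}\mu(Z)\rho^\circ(Z),
\end{equation}
where $\rho^\circ(Z)$ is the probability that $Z\subset\Sing F$ and that $F$ has no nonconstant factor of degree at most $M$ over $\F_q$.

\emph{Claim 1.} For coprime curves $H,B$ of bounded degree and $C\mid H$,
\[\sum_{|Z|\le K,\ H(Z)=H}\rho_{C,B}(Z)\le q^{-n|HB|+o(n)}.\]

Split $Z$ into $Z_1=Z\cap CB$, $Z_2=(Z\cap H)\setminus CB$ and $Z_3=Z\setminus HB$. Then $\rho_{C,B}(Z)=\rho_{C,B}(Z_1)g(Z_2)g(Z_3)$. The components of $H$ are heavy and those of $B$ are not. Hence $\rho_{C,B}(Z_1)\le\lambda(Z_1)q^{-n|CB|+o(n)}$ by Lemma \ref{majorant}. Also $2|Z_2|\ge n|H/C|-o(n)$, so that $g(Z_2)\le\lambda(Z_2)q^{-n|H/C|+o(n)}$. The claim follows from \eqref{sumg} and \eqref{suml}.

There are only $q^{O(1)}$ curves of bounded degree. So, after summing over $Z$, terms $\rho_{C,B}(Z)$ as in Claim 1 with $|H(Z)B|\ge\ell$ can be neglected.

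Now fix $Z$ with $|Z|\le K$, and let $H=H(Z)$. By Lemma \ref{light} we have $|H|\le8\ell$. Let $B$ be prime to $H$ and of bounded degree. The set $Z\setminus HB$ has no heavy curve, so the same lemma gives
\[\Prob\bigl(Z\subset\Sing F,\ (F,H)=1,\ B\mid F\bigr)=\rho_{H,B}(Z).\]
If $|H|<\ell$, apply \eqref{brun}, with $\ell-1-|H|$ in place of $K$, to the set of irreducible factors of $F$ which have degree at most $M$ and do not divide $H$. We get
\begin{equation}\label{step2}
\rho^\circ(Z)=\sum_{|HB|<\ell}\mu(B)\rho_{H,B}(Z)+O\Bigl(\sum_{\ell\le|HB|\le\ell+M}\rho_{H,B}(Z)\Bigr),
\end{equation}
where $B$ runs over curves prime to $H$. This is also true if $|H|\ge\ell$, since $\rho^\circ(Z)\le\rho_{H,1}(Z)$. The error term is negligible by Claim 1.

Put $\Delta_C(Z)=\sum_{C'\mid C}\mu(C/C')\rho_{C'}(Z)$.

\emph{Claim 2.} For $C_1\mid H$ and $B$ prime to $H$ of bounded degree,
\[\Delta_{C_1B}(Z)=\mu(B)\sum_{C'\mid C_1}\mu(C_1/C')\rho_{C',B}(Z).\]

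Let $C'\mid C_1$ and $B'\mid B$. The set $(Z\cap B)\setminus C'B'$ has no heavy curve, for such a curve would divide $H$ and therefore meet $B$ in a set of bounded degree. By Lemma \ref{light},
\[\rho_{C'B'}(Z)=\Prob\bigl(Z\cap C'B\subset\Sing F,\ (F,C'B')=1\bigr)\,g(Z\setminus C'B).\]
The claim follows, because $\sum_{B'\mid B}\mu(B/B')\mathbf 1_{(F,B')=1}=\mu(B)\mathbf 1_{B\mid F}$.

By M\"obius inversion, $\mu(B)\rho_{H,B}(Z)=\sum_{C_1\mid H}\Delta_{C_1B}(Z)$. So the main term of \eqref{step2} is $\sum_{|C|<\ell}\Delta_C(Z)$ with the curves $C=C_1B$ such that $|HB|\ge\ell$ omitted. By Claims 2 and 1, these can be put back. Substituting in \eqref{step1}, and removing the condition $|Z|\le K$ by \eqref{tail}, we find
\[\Prob(F\in S_d^{\rm ns})\approx\sum_{|C|<\ell}\sum_Z\mu(Z)\Delta_C(Z).\]
Finally, $C\cap\Sing F=\emptyset$ implies $(F,C)=1$, since a factor $D$ of $F$ meets $F/D$. Hence $\sum_Z\mu(Z)\rho_C(Z)=\pi(C)\prod_P(1-g(P))$, and the proposition follows.\qed

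\section{Number of points}\label{points}

Let $d\ge2q-1$, $R=\P^2(\F_q)$ and $\sigma=q+1$, so that $n=d-q-1$. The forms $x_i^qx_j-x_ix_j^q$ generate $\cI_R(q+1)$, and $d\le2n+3$, so Section \ref{sieve} applies. For $a+b=q+1$ with $a,b\geq0$, define
\begin{gather*}
\Psi_a(x)=\frac{(1+x)(x-x^2/q)^a(1-x)^b}{(1-x^2/q)^q}=\sum_{j\geq0}\psi_{a,j}x^j,\\
\xi_a(d)=-\frac1{\Psi_a(1/q)}\sum_{j>d}\psi_{a,j}q^{-j}.
\end{gather*}
Note that
\begin{equation}\label{psi}
\Psi_a(1/q)=q^{-4}(q^2-1)N\,\theta^a(1-\theta)^b .
\end{equation}

\begin{proposition}\label{sets}
As $d\to\infty$, uniformly for $2q-1\le d$ and $A\subset\P^2(\F_q)$,
\[
\frac{\#\{F\in S_d^{\rm ns};\ C_F(\F_q)=A\}}{\#S_d^{\rm ns}}
=\theta^{|A|}(1-\theta)^{N-|A|}\Bigl(1+\sum_L\xi_{|A\cap L|}(d)+O\bigl(q^{-2n+o(n)}\bigr)\Bigr),
\]
where $L$ runs over the $N$ lines defined over $\F_q$.
\end{proposition}

\begin{proof}
Let $F$ be uniform in $S_d$. The form
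\begin{equation}\label{delta}
x_0^{d-2q+2}\bigl(x_0^{q-1}-(x_1-c_1x_0)^{q-1}\bigr)\bigl(x_0^{q-1}-(x_2-c_2x_0)^{q-1}\bigr)
\end{equation}
vanishes at every rational point except $[1:c_1:c_2]$. By symmetry, the values of $F$ on $R$ are independent and uniform, as in \cite{lrrss}. We apply Proposition \ref{expansion} with $\ell=2$ to each coset $\Lambda$ with zero set $A$, and average. We need the average of $\pi(L)$ over these cosets.

Let $L$ be the line $x_0=0$, let $a=|A\cap L|$, and write $F=f(x_1,x_2)+x_0F'$. Since \eqref{delta} is divisible by $x_0$, the values of $F$ on $R\setminus L$ are independent of $f$. A point $P\in L$ is singular if and only if it is a multiple zero of $f$ and $F'(P)=0$. If $f=0$ there is always such a point. If $f\ne0$, its set $W$ of multiple zeros has degree at most $\lfloor d/2\rfloor\le d-q$.

Without changing $f$ or $F|_R$, we can add to $F'$ any form
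\[G_1\cdot(x_1^q-x_1x_0^{q-1})+G_2\cdot(x_2^q-x_2x_0^{q-1}),\qquad G_1,G_2\in S_{d-q-1}.\]
These forms take arbitrary values on $W$, because $d-q-1\ge|W|-1$ and $x_1^q,x_2^q$ have no common zero on $L$. So, given $f\ne0$ and $F|_R$, the probability that $L\cap\Sing F=\emptyset$ is exactly $\prod_{P\in W}(1-q^{-|P|})$.

Count with this weight the effective divisors on $L$ whose set of rational points is $A\cap L$. The generating series by degree is
\[
\left(\frac{x-x^2/q}{1-x}\right)^a\prod_{P\in L,\ |P|>1}\frac{1-(x^2/q)^{|P|}}{1-x^{|P|}}=\frac{\Psi_a(x)}{1-qx}.
\]
Each divisor of degree $d$ comes from $q-1$ of the $q^{d+1}$ forms $f$. Therefore
\[
\Prob\bigl(L\cap\Sing F=\emptyset\mid C_F(\F_q)=A\bigr)=\frac{1-q^{-1}}{q^{-a}(1-q^{-1})^b}\sum_{j\le d}\psi_{a,j}q^{-j}.
\]
With the sum extended over all $j$, the right side would be
\[(1-q^{-2})^{a+1}(1-q^{-3})^{-q}=\prod_{P\in L}(1-g(P)).\]
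So the average of $\kappa(L)=\pi(L)-1$ is $\xi_a(d)$.

Since
\[q^{-|A|}(1-q^{-1})^{N-|A|}\prod_P(1-g(P))=\zeta_{\P^2}(3)^{-1}\theta^{|A|}(1-\theta)^{N-|A|},\]
we obtain the proposition with $\zeta_{\P^2}(3)^{-1}\#S_d$ in place of $\#S_d^{\rm ns}$. Now sum over $A$. The terms $\xi_a(d)$ cancel by \eqref{psi}, because $\sum_a\binom{q+1}a\Psi_a(x)=(1+x)(1-x^2/q)$ has degree $3$. Hence these two denominators agree up to a factor $1+O(q^{-2n+o(n)})$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm2}}
The only poles of $\Psi_a$ are $y=\pm\sqrt q$. They have order $q$, with leading part $(-1)^a(1-q)(1-y)^q2^{-q}(1-x/y)^{-q}$. Thus
\[\psi_{a,j}=\frac{(-1)^a(1-q)j^{q-1}}{2^q(q-1)!}\sum_{y=\pm\sqrt q}(1-y)^qy^{-j}+O_q(j^{q-2}q^{-j/2}).\]
Using $\sum_{j>d}(qy)^{-j}=(qy)^{-d}/(qy-1)$ and \eqref{psi}, we get
\[N\theta^a(1-\theta)^b\,\xi_a(d)=\bigl((-1)^a\gamma_d+O_q(d^{-1})\bigr)d^{q-1}q^{-3d/2}.\]
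Multiply Proposition \ref{sets} by $u^{|A|}$ and sum over $A$. In the term belonging to a line $L$, the points on $L$ contribute $(1-u)^{q+1}$ and the others contribute $(1-\theta+\theta u)^{q^2}$. Taking the coefficient of $u^t$ gives the formula. Finally, $\gamma_d\ne0$ because
\[\frac{q^{3/2}+1}{q^{3/2}-1}<\left(\frac{\sqrt q+1}{\sqrt q-1}\right)^q.\]
This proves the theorem.\qed

\subsection*{Proof of Theorem \ref{thm1}}
\emph{The upper bound.} Only finitely many pairs $(q,d)$ in the range have $d$ bounded, so we may assume that $n\ge(d-3)/2$ is large. Fix $0<\eta<1/2$ and let $r=q^{1/2-\eta}$. On the circle $|x|=r$ we have $|\Psi_a(x)|\le(2r)^{q+2}(1-4^{-\eta})^{-q}$. Also $\Psi_a(1/q)\gg q^{-q-1}$. Cauchy's estimate now gives
\[|\xi_a(d)|\le c_\eta^{\,q}(qr)^{-n}=q^{-(3/2-\eta)n+o(n)}.\]
It remains to sum Proposition \ref{sets} over the sets $A$ with $|A|=t$.

\emph{The lower bound.} We take $t=N$. Since $K_N\ne0$, Theorem \ref{thm2} settles the finitely many $q<67$. For $q\ge67$ it suffices, by Proposition \ref{sets}, to show that $|\xi_{q+1}(d)|\gg q^{-3n/2-1}$. We have $\Psi_{q+1}(x)=x^{q+1}(1+x)\sum_jb_j(-x)^j$, where
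\[b_j=\sum_{i+2k=j}\beta(i,k),\qquad\beta(i,k)=\binom{q+1}i\binom{k+q-1}kq^{-i-k}.\]
The term with $i\le1$ shows that $b_n\ge q^{-n/2}$.

Let $i+2k=j+1$ with $j\ge n\ge q-2$ and $i\le q+1$. If $i\ge4$, then
\[\frac{\beta(i,k)}{\beta(i-1,k)}=\frac{q+2-i}{iq}\le\frac14.\]
If $i\le3$, then $k\ge(q-4)/2$ and
\[\frac{\beta(i,k)}{\beta(i+1,k-1)}=\frac{(i+1)(k+q-1)}{(q+1-i)k}\le\frac{16}{q-2}\le\frac14.\]
Hence $b_{j+1}\le b_j/2$ for $j\ge n$, and the sum below is dominated by its first term. As $\Psi_{q+1}(1/q)\ll q^{-q-1}$, we conclude that
\[|\xi_{q+1}(d)|\gg\Bigl|\sum_{j>n}(-1)^j(b_j-b_{j-1})q^{-j}\Bigr|\gg b_nq^{-n-1}\ge q^{-3n/2-1}.\]

\emph{The range.} Let $d\le2q-2$, and suppose that $F\in S_d$ vanishes at all rational points but one, say $P$. Multiplying by a power of a linear form, we may assume that $d=2q-2$. Then $\sum_{v\in\F_q^3}F(v)=(q-1)F(P)\ne0$. But this sum vanishes for every polynomial of degree less than $3(q-1)$. So $t=N-1$ never occurs, and $\mathcal E(q,d)\ge1$.\qed

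\section{Number of smooth curves}

We now take $R=\emptyset$, $\sigma=0$ and $n=d$, and we write $2Z$ for $Z^\sharp$. To use Proposition \ref{expansion} with $\ell=4$, we compute $\kappa(C)$ for $1\le|C|\le3$ and $d$ large. We write $\cZ_X(x)$ for the zeta function of $X$, and we use the following fact (see \cite[Chapter 9]{ro}). On a smooth projective curve of genus $g_0$, let $\chi$ be a ray class character modulo $\mathfrak f$ which is nontrivial on the classes of degree zero. Then $L(x,\chi)$ is a polynomial of degree at most $2g_0-2+\deg\mathfrak f$, with constant term $1$.

Let $f=F|_C$, and let $W$ be the set of $P\in C$ such that $f$ vanishes on $2P\cap C$. Put $\eta_P=q^{-|P|}$ if $C$ is smooth at $P$. Put $\eta_P=1$ otherwise, in which case $2P\subset C$. If $f$ vanishes on no component of $C$, then $|W\cap D|\le d|D|/2$ for all $D\mid C$, so $\omega_{d-|C|}(W)=0$ by Lemma \ref{rank}(b). Adding a random multiple of $C$ to $F$, we find
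\begin{equation}\label{along}
\Prob(C\cap\Sing F=\emptyset\mid f)=\prod_{P\in W}(1-\eta_P)=\sum_{Z\subset W}\mu(Z)\prod_{P\in Z}\eta_P.
\end{equation}

\begin{lemma}\label{rational}
We have $\kappa(C)=0$ if $|C|$ is $1$ or $2$, and $|\kappa(C)|\le q^{-9d/2+O(1)}$ if $C$ is a singular cubic.
\end{lemma}

\begin{proof}
The normalization of each $D\mid C$ is a projective line over a field $\F_Q$ with $Q\le q^3$. The conductor of $C$ defines on it a divisor $\mathfrak f$, whose support is the preimage of $\Sing C$. By adjunction, $\mathfrak f$ has degree $2$ over $\F_Q$ if $|C|=3$, and at most $1$ otherwise. So $L(x,\chi)=1$ for every character $\chi$ modulo $\mathfrak f$ which is nontrivial in degree zero. For the trivial character, with degrees taken over $\F_Q$,
\[\frac1{L(x,1)}=\frac{(1-x)(1-Qx)}{\prod_{P\mid\mathfrak f}(1-x^{\deg P})}.\]
This has coefficients $O(Q)$, and is a polynomial of degree at most $2$ if $\deg\mathfrak f\le1$. By orthogonality, we obtain:

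\smallskip
$(*)$ The sum of $\mu(Z)$ over the sets $Z\subset D\setminus\Sing C$ in a given ray class has absolute value at most $q^{O(1)}$. It is zero if $|C|\le2$ and the sets have degree greater than $6$.
\smallskip

In sums over $Z\subset C$ we group the terms according to $T=Z\cap\Sing C$ and the degrees $j_D=|(Z\setminus T)\cap D|$. With this convention, the two outer members of \eqref{along} are equal for every $C'\mid C$, even when $f$ vanishes on a component $D$ of $C'$. Indeed, the probability is then zero, and the series converges by $(*)$ and has the factor $1/\cZ_{D\setminus\Sing C}(1/q)=0$. Averaging over $f$ gives
\[\Prob(C'\cap\Sing F=\emptyset)=\sum_{Z\subset C'}\mu(Z)q^{-3|Z|+\omega_d(2Z\cap C')}.\]
Hence, setting $\Omega(Z)=\sum_{C'\mid C}\mu(C/C')q^{\omega_d(2Z\cap C')}$, we have
\begin{equation}\label{kappa}
\kappa(C)\prod_{P\in C}(1-q^{-3|P|})=\sum_{Z\subset C}\mu(Z)q^{-3|Z|}\Omega(Z).
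\end{equation}

If $C'D\mid C$, Lemma \ref{rank}(a) gives
\[\omega_d(2Z\cap C')\le\omega_d(2Z\cap C'D)\le\omega_d(2Z\cap C')+\omega_{d-|C'|}(2Z\cap D).\]
By Lemma \ref{rank}(b), the terms of $\Omega(Z)$ therefore cancel in pairs unless
\begin{equation}\label{allheavy}
2j_D\ge d|D|-O(1)\quad\text{for all }D\mid C.
\end{equation}
When \eqref{allheavy} holds, the same lemma gives $|\Omega(Z)|\le q^{2|Z|-d|C|+O(1)}$.

Moreover, $\Omega(Z)$ depends only on $T$ and on the ray classes of the sets $(Z\setminus T)\cap D$. Indeed, $\omega_d(2Z\cap C')$ is $h^1$ of the ideal sheaf of $2Z\cap C'$ in $C'$, twisted by $d$. A rational function congruent to $1$ modulo the conductor is a unit at the singular points of $C$, so multiplication by its square identifies the ideal sheaves of two equivalent sets.

There are $q^{O(1)}$ ray classes of each degree. By $(*)$, the sum \eqref{kappa} is thus zero if $|C|\le2$. If $|C|=3$, it is at most $q^{-3d+O(1)}\sum q^{-\sum_Dj_D}$ in absolute value, the outer sum being over the $(j_D)$ satisfying \eqref{allheavy}. This is $q^{-9d/2+O(1)}$.
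\end{proof}

\subsection*{Proof of Theorem \ref{thm3}}
By Proposition \ref{expansion} and Lemma \ref{rational}, uniformly in $q$,
\begin{equation}\label{cubicsum}
\mathcal R(q,d)=\zeta_{\P^2}(3)^{-1}\sum_{E}(\pi(E)-1)+O\bigl(q^{-4d+o(d)}\bigr),
\end{equation}
where $E$ runs over the smooth plane cubics over $\F_q$.

Fix $E$ and a point $O\in E(\F_q)$. Let $h=\#E(\F_q)$ and $\tau=\#E(\F_q)[2]$, and let $\alpha,\bar\alpha$ be the Frobenius eigenvalues, so that $|\alpha|=\sqrt q$. By \eqref{along}, we must count the divisors of sections of $\cO_E(d)$ with weight $\prod(1-q^{-|P|})$, the product being over their multiple points. Each divisor comes from $q-1$ of the $q^{3d}$ sections. We detect the divisor class with the $h$ characters $\chi$ of ${\rm Pic}(E)/\mathbb ZO$. The weighted generating series twisted by $\chi$ is $L(x,\chi)/L(x^2/q,\chi^2)$.

Now $L(x,\chi)=1$ for $\chi\ne1$, so only the characters with $\chi^2=1$ contribute. Those of order $2$ give an even series, and they are trivial on $\cO_E(d)$ when $d$ is even. Writing $[x^j]$ for the coefficient of $x^j$, we obtain
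\begin{equation}\label{cubic}
\pi(E)=\frac{(q-1)\cZ_E(q^{-3})}{h\,q^{3d}}\,[x^{3d}]\,\frac{\cZ_E(x)+\tau-1}{\cZ_E(x^2/q)}.
\end{equation}
Here
\[\cZ_E(x)=1+\frac{hx}{(1-x)(1-qx)},\qquad\frac1{\cZ_E(x^2/q)}=\frac{(1-x^2)(1-x^2/q)}{(1-x^2/\alpha)(1-x^2/\bar\alpha)}.\]
The pole at $x=1/q$ contributes exactly $1$ to $\pi(E)$. The only other poles satisfy $x^2\in\{\alpha,\bar\alpha\}$. Cauchy's estimate on the circle of radius $(1-1/d)q^{1/4}$ gives $|\pi(E)-1|\le d^2q^{-15d/4+O(1)}$, which proves the uniform bound. These poles are simple unless $\alpha=\bar\alpha$, in which case they are at most double and $q$ is a square. So the upper limit in the theorem is finite.

To see that it is positive, let $d$ be odd and write $3d=2k+1$. Taking odd parts in \eqref{cubic} gives
\[\pi(E)=\frac{(q-1)\cZ_E(q^{-3})}{q^{3d}}\,[y^k]\,\frac{(1+qy)(1-y/q)}{(1-q^2y)(1-y/\alpha)(1-y/\bar\alpha)}.\]
This depends only on $\{\alpha,\bar\alpha\}$, and the numerator does not vanish at $y=\alpha$. Therefore
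\begin{equation}\label{exppoly}
q^{3d}\sum_E(\pi(E)-1)=\sum_\alpha c_\alpha(k)\alpha^{-k},
\end{equation}
where $\alpha$ runs over the distinct Frobenius eigenvalues of elliptic curves over $\F_q$. Here $c_\alpha$ is a polynomial of degree exactly $1$ if $\alpha$ is real, and a nonzero constant otherwise. As $d$ varies, $k$ runs over the large integers congruent to $1$ modulo $3$. So only terms with the same $\alpha^3$ can cancel. If a term of degree $\nu$ survives, then \eqref{exppoly} is not $o(k^\nu q^{-k/2})$, which is what we need.

By \cite[Theorem 4.1]{wa}, the trace $1$ occurs for every $q$, the trace $2\sqrt q$ occurs if $q$ is a square, and the trace $0$ occurs if it is not. If $q$ is a square, take $\alpha=\sqrt q$. No other real eigenvalue has the same cube, so the term $k\alpha^{-k}$ survives. If $q$ is not a square, take $\alpha$ of trace $0$ if $p\ne3$, and of trace $1$ if $p=3$. Then $\Q(\alpha)$ is an imaginary quadratic field other than $\Q(\sqrt{-3})$. In particular $\alpha^3\ne\bar\alpha^3$, so $\Q(\alpha^3)=\Q(\alpha)$. An eigenvalue with the same cube as $\alpha$ therefore lies in $\Q(\alpha)$, and must equal $\alpha$. So the term $\alpha^{-k}$ survives.\qed

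\subsection*{Proof of Corollary \ref{clt}}
For $F$ uniform in $S_d$, the values at any set of at most $d+1$ rational points are independent and uniform, as one sees using products of linear forms. So the first $d+1$ moments of $\#C_F(\F_q)$ are those of a binomial variable with parameters $N$ and $1/q$. This variable has mean $q+1+1/q$ and variance asymptotic to $q$, and its normalized moments tend to the Gaussian ones. The method of moments gives the corollary with $S_d$ in place of $S_d^{\rm ns}$. By Theorem \ref{thm3}, the singular forms are a proportion $O(1/q)$ of $S_d$, uniformly for large $d$, so removing them does not change the limit.\qed

\end{document}
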